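\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ex}{\operatorname{ex}}

\title{\bf Stability for Families of Perfect Matchings\\ with Forbidden Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of perfect matchings of $K_{2n}$ or $K_{n,n}$ is \emph{$(t-1)$-avoiding} if no two members share exactly $t-1$ edges. The basic example is a \emph{star}, which consists of all perfect matchings through $t$ given edges. For permutations, stars are known to be extremal and stable when $t \le cn/\log n$. We prove that, in both graphs, the threshold for stability is $t = \frac{5-\sqrt5}{10}\,n$. Below it, every $(t-1)$-avoiding family at least half as large as a star lies in a single star, apart from an exponentially small fraction. Immediately above it, the maximum size jumps to that of $3+o(1)$ stars. We also solve a 1987 problem of Cameron, Deza and Frankl: for fixed $m$ and large $r$, a family of permutations of $rm$ points, any two of which agree in a multiple of $m$ places, has at most $r!\,m^r$ members. The proofs rest on spread kernels and entropy.
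\end{abstract}

\section{Introduction}

Let $\M$ be the set of perfect matchings of $K_{2n}$ or of $K_{n,n}$; in the second case these are the permutations of $n$ points. Put $N_k := (2k-1)!!$ in the first case and $N_k := k!$ in the second. For $\F \subseteq \M$ and a matching $T$, let $\F[T] := \{A \in \F : T \subseteq A\}$. If $T$ has $t$ edges, then $\M[T]$ is called a \emph{$t$-star}. It has $N_d$ members, where $d := n-t$ throughout.

The $1$-stars are the largest intersecting families. Following Ellis' work on permutations~\cite{Ellis12}, Lindzey proved that they are also stable.

\begin{theorem}\label{thm:lindzey}
\emph{\cite{Lindzey18a}} For $\epsilon>0$ and large $n$, an intersecting family of more than $(1-1/\sqrt e+\epsilon)(2n-3)!!$ perfect matchings of $K_{2n}$ lies in a $1$-star.
\end{theorem}

The motivation for Theorem~\ref{thm:lindzey} was the problem of \emph{$t$-intersecting} families, in which any two members share at least $t$ edges. For fixed $t$ and large $n$ the largest such families are the $t$-stars~\cite{EFP11,Lindzey18b}, and for permutations the problem is now solved for all $t$ once $n$ is large~\cite{KKLS26}.

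Much less is known if, in the manner of Erd\H{o}s and S\'os, only one intersection size is forbidden. Call $\F$ \emph{$\ell$-avoiding} if $|A \cap A'| \ne \ell$ for all $A,A' \in \F$, and let $\ex(n,t)$ be the largest size of a $(t-1)$-avoiding family. Ellis~\cite{Ellis14} proved that $\ex(n,2) = (n-2)!$ for permutations when $n$ is large. Ellis and Lifshitz~\cite{EL22} extended this to $t = O(\log n/\log\log n)$ and asked how large $t$ may be. Kupavskii and Zakharov~\cite{KZ24} reached $t = \tilde O(n^{1/3})$, and the best result we know of is due to Keller, Lifshitz and Sheinfeld.

\begin{theorem}
\emph{\cite{KLS25}} There is a $c>0$ such that for $t \le cn/\log n$, a $(t-1)$-avoiding family of more than $(1-\frac12(100t)^{-t})(n-t)!$ permutations lies in a $t$-star.
\end{theorem}

Their proof goes through a statement about two families that is false for $t \ge (1+\epsilon)n/\log_2 n$, so it cannot reach linear $t$. On the other side, the examples in~\cite{KLS25} that beat a star all have $t \ge (1/2-o(1))n$. Our main result locates the point at which stability ends, which is also the point at which stars cease to be asymptotically extremal. Let
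\[ \gamma_0 := \frac{5-\sqrt5}{10} = 0.27639\ldots \]

\begin{theorem}\label{thm:main}
For every $\epsilon>0$ there is a $c>0$ such that the following holds for $n>n(\epsilon)$ and $1 \le t \le (\gamma_0-\epsilon)n$. If $\F \subseteq \M$ is $(t-1)$-avoiding and $|\F| \ge (e^{t/d}-1+\epsilon)N_d$, then all but $e^{-cn}N_d$ members of $\F$ lie in one $t$-star. In particular,
\[ \ex(n,t) \le (1+e^{-cn})N_d. \]
\end{theorem}

Here $e^{t/d}-1<0.47$. An exceptional set of this kind is unavoidable, since we shall see that $\ex(n,t) \ge (1+e^{-4n})N_d$ near $\gamma_0 n$. The next theorem shows that $\gamma_0$ is best possible and describes the transition.

\begin{theorem}\label{thm:jump}
Fix $\epsilon>0$ and let $n$ be large.
\begin{enumerate}
\item If $(\gamma_0+\epsilon)n \le t \le n$, then $\ex(n,t) \ge (3-o(1))N_d$.
\item If $t \le 0.2765n$, then $\ex(n,t) \le (3+e^{-cn})N_d$ for an absolute $c>0$. Moreover, all but $e^{-cn}N_d$ members of any $(t-1)$-avoiding family of size at least $\frac52 N_d$ lie in three $t$-stars.
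\end{enumerate}
\end{theorem}

The same tools give an exact answer when many intersection sizes are forbidden. Cameron, Deza and Frankl~\cite[Problem 5.12]{CDF87} asked whether, for large $r$, a family of permutations of $n=rm$ points whose intersection sizes are all divisible by $m$ has at most $r!\,m^r$ members. The case $m=2$, an Eventown problem for permutations, was recently taken up in~\cite{BDM26}; to our knowledge even this case was open. To attain the bound, split each side of $K_{n,n}$ into $r$ blocks of size $m$, and choose a $1$-factorization of the $K_{m,m}$ between every left block and every right block. The perfect matchings that are unions of these factors form a \emph{wreath family}. For $m=2$ the wreath families are the two-sided translates of the hyperoctahedral group $S_2 \wr S_r$.

\begin{theorem}\label{thm:cdf}
Let $m \ge 2$, $r>r(m)$ and $n=rm$. If $\F$ is a family of perfect matchings of $K_{n,n}$ such that $m$ divides $|A \cap A'|$ for all $A,A' \in \F$, then
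\[ |\F| \le r!\,m^r, \]
with equality exactly for the wreath families.
\end{theorem}

Our method descends from the delta-system method of Deza, Erd\H{o}s and Frankl~\cite{DEF78} and of Frankl and F\"uredi~\cite{FF85}, with sunflowers replaced by the spread families of Kupavskii and Zakharov~\cite{KZ24}. For Theorem~\ref{thm:main} we cut $\F$ into pieces, each inside a star. The main difficulty is that there may be exponentially many pieces, each exponentially sparse, with no two of them in conflict for reasons of size alone. We deal with them all at once by coupling every star to the same four random perfect matchings.

We do not determine the asymptotics of $\ex(n,t)$ for $t>0.2765n$. The construction behind Theorem~\ref{thm:jump}, run with randomly placed stars, suggests the following.

\begin{conjecture}
Let $\gamma_1 = 0.3176\ldots$ be the real root of $(1-\gamma)^3=\gamma$. If $t \le (\gamma_1-\epsilon)n$, then $\ex(n,t) = O_\epsilon(N_d)$.
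\end{conjecture}

\section{Combinatorial and Probabilistic Preliminaries}

Logarithms are natural, $H$ is entropy, $\mathrm I$ is mutual information, and $n$ is large in terms of all constants. A \emph{$k$-matching} has $k$ edges, and $V(S)$ is the vertex set of $S$. The vertices outside $V(T)$ are \emph{free} for $T$, and $A \setminus T$ is the \emph{petal} of $A \in \M[T]$. The \emph{density} of $\G \subseteq \M[T]$ is $|\G|/|\M[T]|$. For $0 \le s \le k \le n$ we have
\begin{equation}\label{eq:basic}
 e^{-n}n^k \le N_k \le n^k, \qquad N_{k-s} \le (e/k)^sN_k,
\end{equation}
and there are at most $4^nn^k$ $k$-matchings. A \emph{swap} replaces two edges of a matching by two other edges on the same four vertices.

\begin{theorem}[Bounded Differences~\cite{McDiarmid89}]\label{thm:conc}
There is an absolute $c_0>0$ with the following property. If $k \le n$ and $\varphi$ is a function of a uniform perfect matching of $K_{2k}$ or $K_{k,k}$ that changes by at most $2$ under a swap, then $\Pr(|\varphi-\E\varphi| \ge u) \le 2e^{-c_0u^2/n}$ for all $u \ge 0$.
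\end{theorem}

We first explain where $\gamma_0$ comes from. For $t$-matchings $T,T'$, let $x(T,T')$ be the expected number of edges of a uniform member of $\M[T]$ whose ends are free for both $T$ and $T'$. Let $\gamma := t/n<1$, and let $y_1,y_2$ be the fractions of the two sides of $K_{n,n}$ that lie in $V(T) \cap V(T')$. In $K_{2n}$, let both denote the fraction of all vertices that do. Then
\begin{equation}\label{eq:x}
 x(T,T') = \frac{(1-2\gamma+y_1)(1-2\gamma+y_2)}{1-\gamma}\,n+O(1),
\end{equation}
and
\begin{equation}\label{eq:gamma}
 \frac{(1-2\gamma)^2}{1-\gamma}-\gamma = \frac{5(\gamma_0-\gamma)(1-\gamma_0-\gamma)}{1-\gamma}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:jump}(1)]
We may assume $\epsilon<0.1$. Split the vertices into three nearly equal parts, each spanning a perfect matching, and take three edge-disjoint perfect matchings that respect the parts. Let $T_i$ consist of $t$ edges of the $i$th matching, covering as much of the $i$th part as possible.

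For $i \ne j$ we have $x(T_i,T_j) \le t-\epsilon n$. For $t \le n/3$ this follows from (\ref{eq:x}) and (\ref{eq:gamma}). For larger $t$, at most $2n/3+O(1)$ vertices are free for both matchings, so $x(T_i,T_j)$ is at most $2n/9+O(1)$ if $t \le n/2$, and at most $n/3+O(1)$ in any case.

Keep those $A \in \M[T_i]$ that, for each $j \ne i$, contain at most $\sqrt n$ edges of $T_j$ and at most $t-\epsilon n/2$ edges on the vertices free for both $T_i$ and $T_j$. By Markov's inequality and Theorem~\ref{thm:conc}, we keep a $1-o(1)$ fraction of each star. Members kept from different stars share at most $t-\epsilon n/2+2\sqrt n<t-1$ edges.
\end{proof}

A lopsided version of this example accounts for the error term in Theorem~\ref{thm:main}. Let $(1/4+\epsilon)n \le t \le n/3$ and let $T,T'$ be vertex-disjoint. At least $t!^2(n-3t)! \ge e^{-3n}N_d$ members of $\M[T']$ have no edge inside $V(T)$, and each has exactly $n-3t$ edges on the vertices free for both. We may add all of them to $\M[T]$ if we delete the members of $\M[T]$ with at least $4t-n-1$ edges of $T'$. There are at most $2^nn^{d-4\epsilon n+1}$ of these, so $\ex(n,t) \ge (1+e^{-4n})N_d$.

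\medskip
A random set $R$ is \emph{$\lambda$-spread} if $\Pr(U \subseteq R) \le \lambda^{-|U|}$ for all $U$. Such an $R$ misses any given set of size at most $\lambda/2$ with probability at least $1/2$, and conditionally on doing so it is $\lambda/2$-spread.

\begin{theorem}[The Spread Lemma~\cite{ALWZ21,Tao20}]
There is an absolute $C$ such that if $R$ is $(C\log n)$-spread and $|R| \le n$, then a uniformly random subset of the ground set contains some value of $R$ with probability greater than $1/2$.
\end{theorem}

Set $K := \log^2 n$. A matching $S$ is a \emph{kernel} of $\F$ if there is a random $A \in \F[S]$ such that $A \setminus S$ is $K$-spread. In particular, every member of $\F$ is a kernel.

\begin{lemma}\label{lem:kernel}
Any two $K/2$-spread random sets of size at most $n$ have a pair of disjoint values. Consequently, if $S,S'$ are kernels of $\F$, possibly equal, with $V(S)=V(S')$ or with $|S|,|S'| \le K/2$, then $A \cap A' = S \cap S'$ for some $A,A' \in \F$.
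\end{lemma}
\begin{proof}
Apply the spread lemma to a random subset and to its complement. If $V(S)=V(S')$, then neither petal can meet the other kernel. If the kernels are small, first condition each petal on missing the other kernel.
\end{proof}

The following is the spread approximation of~\cite{KZ24}, run until nothing is left.

\begin{lemma}\label{lem:decomp}
Let $A$ be a random subset of a finite set and let $\lambda>1$. There is a \emph{core} $S=S(A) \subseteq A$ with the following properties, where $\pi(S)$ denotes the probability of the value taken by $S$.
\begin{enumerate}
\item Conditionally on $S$, the set $A \setminus S$ is $\lambda$-spread.
\item $\Pr(\lambda^{|S|}\pi(S)<u) \le u$ for all $u>0$. Hence $\E[(\lambda^{|S|}\pi(S))^{-1/2}] \le 2$ and $H(S) \le \E|S|\log\lambda+2$.
\item $S(A)$ is determined by any set lying between $S(A)$ and $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
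Having chosen $S^1,\dots,S^{i-1}$, let $\Omega_i$ be the event that $A$ contains none of them. If $\Pr(\Omega_i)>0$, choose $S^i$ maximal subject to $\Pr(S^i \subseteq A \mid \Omega_i) \ge \lambda^{-|S^i|}$. Let $S(A)$ be the first $S^i$ contained in $A$. This gives (3), and maximality gives (1). If $\lambda^{|S^i|}\pi(S^i)<u$, then $\Pr(\Omega_i)<u$. As the $\Omega_i$ are nested, this gives the tail bound in (2). The rest follows by integration and Jensen's inequality.
\end{proof}

Finally, let $D(\cdot)$ denote relative entropy with respect to the uniform distribution.

\begin{theorem}[Bristiel and Caputo~\cite{BC21}]\label{thm:bc}
Let $\sigma$ be a random permutation of $k$ points, and let $Y$ be a uniform $y$-subset of the points, $2 \le y \le k$. Then $\E_Y D(\sigma|_{Y^c}) \le (1-\log y!/\log k!)\,D(\sigma)$.
\end{theorem}

\begin{corollary}\label{cor:shadow}
Fix $\kappa>0$. Let $T$ be a $t$-matching, let $\G \subseteq \M[T]$ have density $\rho$, and let $q \le d-\kappa n$. A uniform $q$-matching on the free vertices lies in a member of $\G$ with probability at least $\rho^{1-\kappa/3}$.
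\end{corollary}
\begin{proof}
Let $\Gamma$ be the symmetric group on the free vertices, or on the free vertices of one side in the case of $K_{n,n}$. Fix a petal $B$, and let $\sigma$ be uniform among the elements of $\Gamma$ with $T \cup \sigma B \in \G$. Then $D(\sigma)=\log(1/\rho)$. Take $Y$ as above with $y=d-q$, and let $Q$ consist of $q$ random edges of $B$ that miss $Y$. The matching $\sigma Q$ lies in a member of $\G$, depends on $\sigma$ only through $\sigma|_{Y^c}$, and would be uniform if $\sigma$ were uniform in $\Gamma$. By Theorem~\ref{thm:bc} and data processing, $D(\sigma Q) \le (1-\kappa/3)\log(1/\rho)$. The support of $\sigma Q$ has uniform measure at least $e^{-D(\sigma Q)}$.
\end{proof}

\section{Atoms and the Cameron--Deza--Frankl Bound}

Theorem~\ref{thm:cdf} needs only Lemma~\ref{lem:kernel}, so we prove it first. In this section $\F$ is as in that theorem and $P_r := r!\,m^r$. Let $c_r$ be the least number such that, for every $i \le r$, all such families in $K_{im,im}$ have size at most $c_rP_i$.

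Call a kernel \emph{small} if it has at most $K/2$ edges. By Lemma~\ref{lem:kernel}, the sizes of small kernels and of their pairwise intersections are divisible by $m$. An \emph{atom} is a kernel with $m$ edges. Thus distinct atoms are edge-disjoint, and a small kernel that shares an edge with an atom contains it. An edge is \emph{loose} if it lies in no atom. A matching \emph{splits} an atom if it contains some but not all of its edges.

\begin{lemma}\label{lem:atoms}
For large $r$, each loose edge lies in at most $K^{4m}n^{-2}P_r$ members of $\F$, and at most $n^{-17}P_r$ members of $\F$ split an atom.
\end{lemma}
\begin{proof}
Let $a$ be an edge and let $\emptyset \ne \G \subseteq \F[\{a\}]$. Choose $S \ni a$ maximal subject to $|\G[S]| \ge K^{1-|S|}|\G|$. Then $S$ is a kernel, so $j := \lfloor |S|/m \rfloor \ge 1$. Any $jm$ edges of $S$ lie in at most $c_{r-1}P_{r-j} \le c_{r-1}(e/n)^jP_r$ members of $\F$. Hence
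\[ |\G| \le c_{r-1}K^m(eK^m/n)^jP_r. \]
If $a$ is loose, take $\G=\F[\{a\}]$. Then $j \ge 2$, so $|\G| \le c_{r-1}e^2K^{3m}n^{-2}P_r$. If $a$ lies in an atom $\alpha$, take $\G=\F[\{a\}] \setminus \F[\alpha]$. Then $S$ is not small, so $|\G| \le c_{r-1}n^{-20}P_r$. We also have $|\F[\alpha]| \le c_{r-1}P_r/n$.

Summing over the $n$ edges at a vertex gives $c_r \le (1+n^{-19})c_{r-1}$ for large $r$. So $c_r$ is bounded in terms of $m$, and both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cdf}]
Suppose $|\F| \ge P_r$. We show that $\F$ is a wreath family. Let $b$ be the number of loose edges, and let $\mathcal U$ be the set of all perfect matchings that are unions of atoms.

First we claim that $b \le n^{1.9}$. By Lemma~\ref{lem:atoms}, at least $P_r/4$ members of $\F$ consist of whole atoms and at most $2K^{4m}$ loose edges. The loose edges can be chosen in $\exp(n^{o(1)})$ ways. The rest is determined by repeatedly taking an uncovered left vertex, choosing its partner, and adding the atom of that edge, which can be done in at most $P_r$ ways. If $b>n^{1.9}$, then at least $n^{0.9}/2$ left vertices are incident with at least $n^{0.9}/2$ loose edges each. Using such vertices in the first $n^{0.8}$ steps saves a factor of $1-n^{-0.1}/4$ each time. The total count is then $o(P_r)$, a contradiction.

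Now consider the following random process. Choose a uniform edge with both ends uncovered. If it lies in an atom whose vertices are all uncovered, add that atom and continue; otherwise, fail. Each member of $\mathcal U$ is produced with probability $\prod_{i=1}^r im/(im)^2=1/P_r$. By Lemma~\ref{lem:atoms}, the failure probability is therefore
\[ \phi = 1-|\mathcal U|/P_r \le |\F \setminus \mathcal U|/P_r \le bK^{4m}n^{-2}+n^{-17} = o(1). \]
A vertex lies in at most $n$ atoms, so each of the first $\sqrt n$ steps covers it with probability at most $2m/n$. Hence each of these steps is reached and selects a given loose edge with probability at least $1/(2n^2)$, which gives $\phi \ge b\lfloor\sqrt n\rfloor/(2n^2)$. It follows that $b=0$, that $|\F \setminus \mathcal U| \le n^{-17}P_r$, and that $\phi<n^{-4}$. In particular the process cannot fail at its second step, so
\begin{equation}\label{eq:cover}
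\text{if atoms $\alpha,\beta$ share a vertex, then $V(\alpha)$ meets every edge of $\beta$.}
\end{equation}

Fix a vertex $v$. The $n$ atoms through $v$ have at least $r$ different vertex sets. By the Erd\H{o}s--Rado sunflower lemma, $m^2+2m+1$ of these sets have all their pairwise intersections equal to one set $U \ni v$. At most $m^2$ atoms have an edge inside $U$, so we retain atoms $\alpha_1,\dots,\alpha_{2m+1}$ that have none. By (\ref{eq:cover}), every edge of $\alpha_i$ has exactly one end in $U$, so $|U|=m$. If $\beta$ is any atom with a vertex in $U$, then $V(\beta)$ misses $V(\alpha_i) \setminus U$ for some $i$, and (\ref{eq:cover}) gives $U \subseteq V(\beta)$.

Thus all vertices of $U$ lie in the same atoms, and $U$ is the intersection of the vertex sets of these atoms. As $v$ varies, the sets $U$ partition the vertices into blocks of size $m$, and each atom covers two blocks. Suppose a block $U$ contained an edge of $K_{n,n}$, and let the atom of this edge cover $U \cup U'$. An atom covering $U'$ and a third block would then violate (\ref{eq:cover}). So every block lies within one side. Since no edge is loose, $\mathcal U$ is a wreath family.

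Finally, suppose $B \in \F \setminus \mathcal U$. Then $B$ splits an atom $\alpha$, which joins blocks $U,W$, say. Edges of $B$ join each block to at most $m$ others. So there are further blocks $U',W'$ and atoms $\beta,\alpha',\beta'$, on the pairs $U'W'$, $UW'$, $U'W$ respectively, that share no edge with $B$. For each of the $P_{r-2}$ ways to cover the remaining blocks by atoms, the completions by $\alpha \cup \beta$ and by $\alpha' \cup \beta'$ meet $B$ in numbers of edges that differ modulo $m$. Hence $|\mathcal U \setminus \F| \ge P_{r-2}>|\F \setminus \mathcal U|$, contradicting $|\F| \ge P_r$. Therefore $\F=\mathcal U$.
\end{proof}

\section{Kernel Chains and the Entropy Bound}

We return to a single forbidden size, in either graph. This section finds the structure of an avoiding family up to a factor of $\exp(O(n\log\log n))$.

Let $A$ be a random perfect matching of a fixed set of $2k \le 2n$ vertices. Its \emph{kernel chain} $S_0 \subsetneq S_1 \subsetneq \cdots$ is defined using Lemma~\ref{lem:decomp} with $\lambda=K$. Let $S_0$ be the core of $A$. If $S_{i-1} \ne A$, let $e_i$ be the edge of $A$ at the least vertex outside $V(S_{i-1})$. Let $S_i$ be the union of $S_{i-1} \cup \{e_i\}$ with the core of the rest of $A$, taken in the law conditioned on $S_0,\dots,S_{i-1},e_i$. The chain ends at $A$. Each $S_i$ is a kernel of the support of $A$, and by Lemma~\ref{lem:decomp}(3) it determines the earlier terms. Put $S_{-1} := \emptyset$.

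\begin{lemma}\label{lem:decode}
Let $h=h(A) \ge -1$ be any index of the chain, and let $J := \{e_i : i>h,\ i \ge 1\}$. Then
\[ H(A \mid h,S_h,J) \le \E(k-|S_h|)\log(4K)+O(\log n). \]
\end{lemma}
\begin{proof}
Let $\pi_i$ be the probability of $S_i$ given the earlier terms and $e_i$. Given $(h,S_h,J)$, we can continue the chain at random, reading each $e_i$ from $J$. This produces $A$ with probability $\prod_{i>h}\pi_i$. By Gibbs' inequality, the entropy in question is at most $\E\sum_{i>h}\log(1/\pi_i)$.

By Lemma~\ref{lem:decomp}(2), $\xi_i := \frac12(K^{|S_i \setminus S_{i-1}|}\pi_i)^{-1/2}$ has mean at most $1$ given the earlier terms. So $\Xi := \sum_{j=-1}^k\prod_{i>j}\xi_i$ has mean at most $k+2$. At most $k-|S_h|+1$ terms follow $S_h$, whence
\[ \sum_{i>h}\log(1/\pi_i) \le 2\log\Xi+(k-|S_h|)\log(4K)+\log4. \]
Now take expectations and use Jensen's inequality.
\end{proof}

\begin{proposition}[The Entropy Bound]\label{prop:entropy}
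Let $0 \le \ell<n$, and let $A$ be a random member of an $\ell$-avoiding family. There are $Y,U,C \subseteq A$, all functions of $A$, with $|U| \le \ell$, $U \cap C=\emptyset$ and
\[ H(A \mid Y)+H(C \mid U) = O(n\log\log n), \]
such that every outcome satisfies one of the following:
\[ \text{\emph{(a)} } 2|Y| \le n+\ell; \qquad \text{\emph{(b)} } |C|=\ell+1 \text{ and } Y \cap C=\emptyset. \]
\end{proposition}
\begin{proof}
We prove a more general claim by induction on $a \in \{0,\dots,\ell\}$. Let $A$ be a random perfect matching of a fixed set of $2k$ vertices. Suppose no two values of $A$, equal or not, meet in a number of edges belonging to $[a,\ell]$, and put $g := \ell-a+1$. We claim that the conclusion holds with $|U| \le a$, with $2|Y| \le k+a$ in (a), and with entropy bound
\begin{equation}\label{eq:potential}
 C_1\Big(k\log\log n+\frac n{\log n}\log\frac{n(a+1)}g\Big),
\end{equation}
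where $C_1$ is an absolute constant. The proposition is the case $k=n$, $a=\ell$.

If $a=0$, fix one value $A^*$ of $A$. Let $Y := A \setminus A^*$ and $U := \emptyset$, and let $C$ consist of $\ell+1$ edges of $A \cap A^*$. Then $Y$ determines $A$, and $H(C) \le k\log2$.

Let $a \ge 1$ and $b := \min(a,g)$. Every kernel chain has one of the following properties.
\begin{enumerate}
\item[(i)] There are at most $(k+a)/2$ edges $e_i$ in all.
\item[(ii)] For some $0 \le h'<h$, we have $b/2 \le |S_h \setminus S_{h'}| \le b$, and at most $(k-|S_h|)/2$ terms follow $S_h$.
\end{enumerate}
To see this, scan the chain backwards from its last term, maintaining that at most $(k-|S_h|)/2$ terms follow the current term $S_h$. If no $h'$ as in (ii) exists, then at most $(b-1)/2$ earlier terms have size at least $|S_h|-b$. If there are no other earlier terms, then (i) holds. Otherwise move to the last of the others. This passes at most $(b+1)/2$ terms and lowers the size by at least $b+1$, as required.

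In case (i), put $h := -1$, $Y := J$, $U := C := \emptyset$ and $\mu := k$. In case (ii), put $S := S_{h'}$, $R := S_h \setminus S$ and $\mu := k-|S|$. Let $\Theta$ record $h$ and, in case (ii), the sets $V(S)$ and $V(R)$. Since $\mu\log(n/\mu) \le \mu\log\log n+n/\log n$,
\[ H(\Theta) \le O(\log n)+\E[2\mu\log(2en/\mu)] = O(\E\mu\,\log\log n+n/\log n). \]

In case (ii), condition on $(\Theta,R)$ and let $S,S'$ be two possible values of $S$. They are kernels with the same vertex set, and so are $S \cup R$ and $S' \cup R$. By Lemma~\ref{lem:kernel}, neither $|S \cap S'|$ nor $|S \cap S'|+|R|$ lies in $[a,\ell]$. As $|R| \le g$, this means that $|S \cap S'| \notin [a-|R|,\ell]$. The induction hypothesis, applied to the conditional law of $S$, gives $Y',U',C \subseteq S$. Put
\[ Y := Y' \cup R \cup J, \qquad U := U' \cup R. \]
Then $|U| \le a$ and $U \cap C=\emptyset$. Alternative (b) is inherited. So is (a), because
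\[ 2|Y| \le (k-\mu+a-|R|)+2|R|+(\mu-|R|)=k+a. \]

Given $\Theta$, the set $Y$ determines $Y',R,J$, and the set $U$ determines $U',R$. Thus $H(A \mid Y)+H(C \mid U)$ exceeds the expected inductive bound, taken as $0$ in case (i), by at most
\[ 2H(\Theta)+H(A \mid h,S_h,J) = O(\E\mu\,\log\log n+n/\log n). \]
In case (ii), $k$ drops by $\mu$, and $(a+1)/g$ drops by a factor of at least $4/3$ since $|R| \ge b/2$. In case (i), $\mu=k$ and $n(a+1)/g \ge 2$. So in both cases (\ref{eq:potential}) exceeds the inductive bound by at least $C_1(\mu\log\log n+n\log(4/3)/\log n)$. This closes the induction if $C_1$ is large.
\end{proof}

A first consequence is an explicit form of the Frankl--R\"odl-type theorem of Keevash and Long~\cite{KL17}.

\begin{corollary}\label{cor:fr}
Fix $\beta>0$ and let $w$ be large. In any family of at least $w^{(1-\beta)w}$ perfect matchings of $K_{2w}$ or $K_{w,w}$, every integer $\ell \in [3\beta w,(1-3\beta)w]$ is the size of the intersection of two members.
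\end{corollary}
\begin{proof}
Otherwise apply Proposition~\ref{prop:entropy}, with $n=w$, to a uniform member $A$. In both alternatives $|Y| \le (1-3\beta/2)w$, so $H(A) \le (1-3\beta/2+o(1))w\log w$, a contradiction.
\end{proof}

\section{Popular Matchings}

Our next aim is to find one $t$-star that holds a noticeable part of a large avoiding family. The first lemma is an entropic version of dependent random choice, which was applied to forbidden intersections in~\cite{KL17}.

\begin{lemma}\label{lem:window}
Fix $0<\beta<1/200$. Let $A$ be uniform in a $(t-1)$-avoiding family $\F$. Let $P,Z \subseteq A$ be disjoint functions of $A$ such that $P \cup Z$ is a kernel and $|Z|=w$, where $w \ge \max(4t/3,\,n/\log^2n)$ does not depend on $A$. Put $\Theta := (V(P),V(Z))$. If
\[ H(\Theta) \le \beta w\log n \quad\text{and}\quad H(Z \mid P) \ge (1-\beta)w\log n, \]
then $|\F[T]| \ge n^{-50\beta w}|\F|$ for some $t$-matching $T$.
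\end{lemma}
\begin{proof}
Let $\xi := (Z,\Theta)$. Then $H(\xi) \le (1+\beta)w\log n$, so $\mathrm I(\xi;P) \le 2\beta w\log n$. Let $P'$ be a conditionally independent copy of $P$ given $\xi$. We have
\[ H(Z \mid P,P',\Theta) \ge H(\xi)-2\,\mathrm I(\xi;P)-H(\Theta) \ge (1-6\beta)w\log n. \]
Given $\Theta$, there are at most $n^w$ values of $Z$. So with probability at least $1/2$, the conditional law of $Z$ given $(P,P',\Theta)$ has at least $n^{(1-12\beta)w}$ values. For any two such values $Z,Z'$, the kernels $P \cup Z$ and $P' \cup Z'$ have the same vertex set, so $|P \cap P'|+|Z \cap Z'| \ne t-1$. Since $t \le (1-36\beta)w$, Corollary~\ref{cor:fr} then forces
\[ |P \cap P'| \ge s := \max(0,\lceil t-1-36\beta w\rceil). \]

Let $p$ be the probability of this inequality for two independent copies of $P$. Data processing gives $\frac12\log(1/p)-\log2 \le \mathrm I(P;P') \le 2\beta w\log n$, so $p \ge n^{-4\beta w}/4$. Hence some fixed matching shares at least $s$ edges with a fraction $p$ of $\F$. That matching has at most $(en/w)^w \le n^{\beta w}$ subsets of size $s$. Take the most popular one and extend it to $t$ edges, each time adding the most popular edge at an uncovered vertex. The extension loses a factor of at most $(2n)^{36\beta w+1}$.
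\end{proof}

\begin{proposition}\label{prop:popular}
For every $\eta>0$ there is a $\delta>0$ such that the following holds for large $n$ and $1 \le t \le 0.3n$. If $\F$ is $(t-1)$-avoiding and $|\F| \ge n^{-\delta n}N_d$, then $|\F[T]| \ge n^{-\eta t}e^{-\eta n}|\F|$ for some $t$-matching $T$.
\end{proposition}
\begin{proof}
Assume $\eta<1$. Choose $\delta_1$ small in terms of $\eta$, and then $\delta$ small in terms of both. Let $A$ be uniform in $\F$.

Suppose first that $t \le \delta_1n$. If $t\log(2n) \le \eta n$, simply choose $t$ popular edges in turn. Otherwise put $w := 2t$, so that $w\log n \ge \eta n$, and put $\beta := \eta/2000$. Let $S$ be the core of $A$ for $\lambda=n^{1-\beta}$. Discard the members with $\lambda^{|S|}\pi(S)<1/2$, which form at most half of $\F$, and let $A$ be uniform on the rest. The remaining cores satisfy $n^{n-|S|} \ge \lambda^{-|S|}|\F|/2$, so $|S| \le 3\delta_1n/\beta$.

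Let $Z$ consist of $w$ edges of $A \setminus S$, obtained by repeatedly taking the edge at the least uncovered vertex. Let $U$ be the core of $A \setminus (S \cup Z)$, with parameter $K$, in the law conditioned on $(S,Z)$. Put $P := S \cup U$, so that $P \cup Z$ is a kernel. By Lemma~\ref{lem:decomp},
\[ (w+\E|U|)(1-\beta)\log n \le H(Z,U \mid S) \le w\log(2n)+\E|U|\log K+2. \]
Thus $\E|U| \le 2\beta w$, and $H(U) \le \log(n+1)+\E|U|\log(2n^2) \le 5\beta w\log n$. It follows that
\[ H(Z \mid P) \ge H(Z \mid S)-H(U) \ge (1-6\beta)w\log n. \]
The expected fraction of vertices covered by $P \cup Z$ is at most $3\delta_1/\beta+4\delta_1$. For small $\delta_1$, subadditivity over the vertices gives $H(\Theta) \le \beta\eta n \le \beta w\log n$. Lemma~\ref{lem:window}, with $6\beta$ in place of $\beta$, finishes this case.

Now suppose $t>\delta_1n$, and take $Y,U,C$ from Proposition~\ref{prop:entropy} with $\ell=t-1$. Partition $\F$ into at most $2n$ classes according to $|U|$ and to whether (a) holds. By Markov's inequality, there is a class $\F'$ with $|\F'| \ge |\F|/(4n)$ on which $H(A \mid Y)+H(C \mid U)$ is still $O(n\log\log n)$. Let $A$ be uniform in $\F'$. Alternative (a) would give $|\F'| \le n^{0.65n+o(n)}$, which is false as $d \ge 0.7n$. So $|C|=t$.

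Put $P := U \cup C$ and $Z := A \setminus P$. Then $w=d-|U| \ge 0.4n \ge 4t/3$. We have $H(P) \le |U|\log n+O(n\log\log n)$, and so
\[ H(Z \mid P)=H(A)-H(P) \ge (w-\delta n-o(n))\log n \ge (1-3\delta)w\log n. \]
As $H(\Theta)=O(n)$, Lemma~\ref{lem:window} applies to $\F'$ with $\beta=3\delta$. The total loss is at most $4n \cdot n^{150\delta n} \le n^{\eta t}e^{\eta n}$.
\end{proof}

\section{Pairs of Stars}

In this section $\F$ is $(t-1)$-avoiding and $t \le 0.3n$. We show that for two distant stars, forbidding the intersection size $t-1$ essentially forbids all larger overlaps of petals. For two nearby stars, it forces $t$ common edges. Put $f(L) := 2\lceil C_0L/\log n\rceil$, where $C_0$ is a large absolute constant.

\begin{lemma}[Distant Stars]\label{lem:far}
Let $L \ge n$ and $f=f(L)$, and let $T,T'$ be $t$-matchings with $|T \setminus T'| \ge f$. One can delete at most $e^{-L}N_d$ members from each of $\F[T]$ and $\F[T']$ so that all remaining $A \in \F[T]$ and $A' \in \F[T']$ satisfy $|(A \setminus T) \cap (A' \setminus T')|<t+f$.
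\end{lemma}
\begin{proof}
Let $j := |T \setminus T'|$, $q := j-1+f/2$ and $\Lambda := L+5n$. Then $f \le q \le \min(t+f,d)$. Call a $q$-matching \emph{poor for $T$} if it lies in fewer than $n^{d-q}e^{-\Lambda}$ petals of $\F[T]$, and similarly for $T'$. Call it \emph{rich} if it is poor for neither.

Suppose there are at most $n^qe^{-\Lambda}$ rich matchings. Delete from each of the two families every member whose petal contains a $q$-matching that is rich, or poor for that family. This removes at most $(4^n+1)n^de^{-\Lambda} \le e^{-L}N_d$ members from each, and no remaining pair of petals shares $q$ edges.

It remains to rule out that there are more rich matchings. If there are, split each as $Q \cup Z$ with $|Z|=f$. By pigeonhole we can fix $Q$ and $V(Z)$ so that $n^fe^{-O(L)}$ choices of $Z$ remain. There are then at least $n^{f+2(d-q)}e^{-O(L)}$ triples $(Z,Y,Y')$ with $|Y|=|Y'|=d-q$ and
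\[ T \cup Q \cup Z \cup Y \in \F, \qquad T' \cup Q \cup Z \cup Y' \in \F. \]
The vertex sets of $Y$ and $Y'$ are fixed, so there are at most $n^{2(d-q)}$ pairs $(Y,Y')$. Let $s := |Y \cap T'|+|Y' \cap (T \cup Y)|$. Choosing in turn $Y \cap T'$, the rest of $Y$, then $Y' \cap (T \cup Y)$ and the rest of $Y'$, we see that at most $4^nn^{2(d-q)-f/4}$ pairs have $s \ge f/4$. For large $C_0$ these account for at most half of the triples.

So some pair with $s<f/4$ occurs with at least $n^fe^{-O(L)} \ge f^{11f/12}$ values of $Z$. By Corollary~\ref{cor:fr}, two of these values satisfy $|Z \cap Z'|=f/2-s$. Now $T \cup Q \cup Z \cup Y$ and $T' \cup Q \cup Z' \cup Y'$ share exactly
\[ (t-j)+s+(q-f)+(f/2-s)=t-1 \]
edges, a contradiction.
\end{proof}

The next proof begins by restricting two families to common edges one at a time, an idea used in~\cite{KLS25}.

\begin{lemma}[Nearby Stars]\label{lem:near}
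There is an absolute $c_1>0$ with the following property. Let $S,S'$ be matchings with at most $n/3$ edges, with $|S \triangle S'| \le c_1n$ and $|S \cap S'| \ge t-n/\sqrt{\log n}$. Suppose $\G \subseteq \F[S]$ and $\G' \subseteq \F[S']$ have density at least $e^{-c_1n}$, and the petal of a uniform member of each is $n/12$-spread. Then $|S \cap S'| \ge t$.
\end{lemma}
\begin{proof}
Suppose $j := t-1-|S \cap S'| \ge 0$. Delete the members of $\G$ that contain an edge of $S' \setminus S$, and symmetrically for $\G'$. At least half of each family survives, so the petals are now $n/24$-spread. Let $j_0$ be a large absolute constant. Put $w := j$ if $j<j_0$, and $w := 2j$ otherwise; thus $w=o(n)$. Call a matching $Z$ on the vertices free for both $S$ and $S'$ \emph{good} if
\[ |\G[Z]| \ge (100n)^{-|Z|}|\G| \quad\text{and}\quad |\G'[Z]| \ge (100n)^{-|Z|}|\G'|. \]

We claim that at least a $2^{-w}$ fraction of these $w$-matchings are good. Let $Z$ be good with $|Z|<w$, and let $k := n-|S|-|Z| \ge n/2$. By (\ref{eq:basic}), $\G[Z]$ has density at least $e^{-2c_1n}$ in $\M[S \cup Z]$. Call an edge on the vertices free for $S \cup Z$ \emph{rare} if it lies in less than a $1/(100n)$ fraction of $\G[Z]$. A member of $\G[Z]$ has on average at most $k/50$ rare edges, so half of the members have at most $k/25$. If a fifth of the edges were rare, then a uniform member of $\M[S \cup Z]$ would have on average at least $k/5$, contradicting Theorem~\ref{thm:conc} for small $c_1$. The same holds for $\G'$. As $|S \triangle S'| \le c_1n$, at least half of the edges available for extending $Z$ are rare for neither family. The claim follows.

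For a good $w$-matching $Z$, put $\lambda := \sqrt{n(w+1)}$, and choose $U$ disjoint from $S \cup Z$ and maximal subject to $|\G[Z \cup U]| \ge \lambda^{-|U|}|\G[Z]|$. A uniform member of $\G[Z \cup U]$ is $\lambda$-spread outside $S \cup Z \cup U$. Moreover $(24/n)^{w+|U|} \ge \lambda^{-|U|}(100n)^{-w}$, so
\[ |U| = O\Big(\frac w{\log(n/(w+1))}\Big). \]
Define $U'$ in the same way from $\G'$.

If $j<j_0$, then $U=U'=\emptyset$, and we put $Z' := Z$. Otherwise there are at most $w^{w/50}$ possible pairs $(U,U')$, because
\[ \frac{\log n}{\log w\,\log(n/w)}=\frac1{\log w}+\frac1{\log(n/w)} \]
is small. So at least $2^{-w}w^{-w/50}N_w \ge w^{11w/12}$ good matchings have the same vertex set and the same pair $(U,U')$. Since $|U| \le w/4$, Corollary~\ref{cor:fr} gives two of them with $|Z \cap Z'|=j-|U \cap U'|$.

In either case, take the part of a uniform member of $\G[Z \cup U]$ outside $S \cup Z \cup U$ and condition it on missing $U'$. Do the same for $\G'[Z' \cup U']$ and $U$. Both parts are still $\lambda/2$-spread, so by Lemma~\ref{lem:kernel} they have disjoint values. The corresponding members of $\F$ share exactly $|S \cap S'|+|Z \cap Z'|+|U \cap U'|=t-1$ edges, a contradiction.
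\end{proof}

\section{Proof of the Key Lemma}

Theorems~\ref{thm:main} and~\ref{thm:jump} reduce to the following statement, which says that an avoiding family is almost a union of very few $t$-intersecting ones.

\begin{lemma}[Key Lemma]
Let $\epsilon>0$. For every sufficiently small $c>0$ there is a $c'>0$ such that the following holds for large $n$ and $1 \le t \le 0.2765n$. If $\F$ is $(t-1)$-avoiding and $|\F| \le 4N_d$, then there are at most three $t$-intersecting families of matchings, each matching having at most $t+2cn$ edges, such that all but $e^{-c'n}N_d$ members of $\F$ contain a matching from one of them. If $t \le (\gamma_0-\epsilon)n$, then one family suffices.
\end{lemma}

To use it we need a bound for $t$-intersecting families. This is the peeling argument of Kupavskii and Zakharov~\cite{KZ24}, as refined by Kupavskii~\cite{Kupavskii24}; we give the proof so as to cover both graphs.

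\begin{lemma}\label{lem:peel}
Let $c>0$ be small and $t \le 0.3n$. Let $\mathcal S$ be a $t$-intersecting family of matchings with at most $t+cn$ edges each, and suppose no $t$ edges are common to all of them. Then at most $(e^{t/d}-1+O(c))N_d$ perfect matchings contain a member of $\mathcal S$.
\end{lemma}
\begin{proof}
For $k=\lfloor cn\rfloor,\dots,1$ in turn, do the following. Replace members of $\mathcal S$ by proper subsets for as long as the family stays $t$-intersecting. Then remove the layer $\mathcal W_k$ of members with $t+k$ edges. Stop if what remains is empty or has $t$ common edges. Before each removal there are no $t$ common edges, so all members have more than $t$ edges, and the process does stop.

Suppose it stops with a common $t$-matching $T$. Some member $S$ present just before the last removal has $|S \cap T|=t-j$ with $j \ge 1$. A perfect matching containing a remaining member contains $T$, and at least $j$ of the at most $k+j$ edges of $S \setminus T$. By Markov's inequality there are at most $N_d(k+j)/(jd)=O(c)N_d$ such matchings.

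Next we claim that $|\mathcal W_k[X]| \le (k+1)^{t+k-|X|}$ for all $X$. If not, take a maximal counterexample $X$. Then $|X|<t+k$, and each edge outside $X$ lies in less than a $1/(k+1)$ fraction of $\mathcal W_k[X]$. If a current member $S$ had $|S \cap X|=t-j$ with $j \ge 1$, then its average intersection with $\mathcal W_k[X]$ would be less than $t-j+(k+j)/(k+1) \le t$, which is impossible. So a member of $\mathcal W_k[X]$ could have been replaced by $X$, a contradiction.

By minimality, two current members $S_1,S_2$ share exactly $t$ edges. A member of $\mathcal W_k$ that omits $i$ of these edges contains at least $i$ edges of $S_1 \setminus S_2$ and at least $i$ of $S_2 \setminus S_1$. Hence $|\mathcal W_k| \le \sum_i\binom ti\binom ki^2(k+1)^{k-i}$. With $u := t/(d-cn)$ and $v := (cn+1)/(d-cn)$, we obtain
\[ \sum_{k \ge 1}|\mathcal W_k|\frac{N_{d-k}}{N_d} \le \sum_{k \ge 1}\sum_{i=0}^k\binom ki^2\frac{u^i}{i!}v^{k-i} \le e^u-1+e^{4u}\sum_{j \ge 1}(4v)^j = e^{t/d}-1+O(c). \qedhere \]
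\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:jump}(2)]
Suppose first that $|\F| \le 4N_d$, and apply the Key Lemma with $c$ small. Each family that it provides either has $t$ common edges, and so accounts for a subset of one $t$-star, or by Lemma~\ref{lem:peel} accounts for at most $\min(e^{t/d}-1+\epsilon/2,\,0.48)N_d$ members. All the stated conclusions follow for such $\F$. In particular no $(t-1)$-avoiding family has exactly $4N_d$ members, so none has more.
\end{proof}

\begin{proof}[Proof of Key Lemma]
Repeatedly choose a $t$-matching $T_i$ lying in as many remaining members of $\F$ as possible, and remove these members as a \emph{piece} $\G_i \subseteq \M[T_i]$. A piece has \emph{level} $L \in \mathbb Z$ if its density lies in $[e^{-L},e^{1-L})$. By the greedy choice,
\begin{equation}\label{eq:greedy}
\text{each $t$-matching lies in fewer than $e^{1-L}N_d$ members of pieces of level at least $L$.}
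\end{equation}
There are at most $4e^L$ pieces of level at most $L$. Put $\kappa := 10^{-6}$. Choose $\eta$ small in terms of $c$, and then $\delta$ small in terms of $\eta$. We treat three ranges of levels.

\medskip\noindent\emph{Levels above $\delta n\log n$.} Apply Proposition~\ref{prop:popular} with parameter $\delta/3$, and let $\delta' \le \delta/3$ be a constant that it provides. If these pieces had at least $n^{-\delta'n}N_d$ members in total, then some $t$-matching would lie in at least $n^{-2\delta n/3}N_d$ of them, contradicting (\ref{eq:greedy}). So these pieces may be discarded.

\medskip\noindent\emph{Levels $L$ with $cn<L \le \delta n\log n$.} Fix such an $L$. Let $\nu$ be the number of pieces of this level and let $\F_L$ be their union. Put $f := f(3L+n)$, and note that $f \le \kappa n$. Call two pieces \emph{far} if $|T_i \setminus T_j| \ge f$, and \emph{near} otherwise. Apply Lemma~\ref{lem:far} to all far pairs. This leaves subfamilies $\G_i^* \subseteq \G_i$ of density at least $e^{-L}/2$ such that petals from far pieces share fewer than $t+f$ edges.

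We first bound the number $M$ of pieces near a given piece $\G_i$. Let $t' := \min(t,f)$. Every member of such a piece contains $t-t'$ edges of $T_i$. So some $P \subseteq T_i$ of size $t-t'$ has
\[ |\F_L[P]| \ge \max\Big(1,\,M\Big/\binom nf\Big)e^{-L}N_d. \]
Deleting $P$ turns $\F_L[P]$ into a $(t'-1)$-avoiding family of perfect matchings with $d+t'$ edges. As $\delta$ is small, Proposition~\ref{prop:popular} applies to it with parameter $\eta$. Comparing the result with (\ref{eq:greedy}) gives
\begin{equation}\label{eq:cluster}
 M \le e\binom nf n^{\eta f}e^{\eta n} \le e^{\kappa L/6}.
\end{equation}
Here we used $f\log n+n=O(L/c)$ and $\log\binom nf=O(f\log\log n)=o(L)$.

We now couple all the stars. Let $z_0,z_1,z_2,z_3$ be independent uniform members of $\M$. For each piece $\G_i$, build a matching on the free vertices of $T_i$ in four rounds: in round $h$, take every edge of $z_h$ whose ends are free and not yet covered. Put
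\[ p_0 := d/n, \qquad p_{h+1} := p_h-p_h^2, \qquad q_h := \lfloor\max(p_h^2-\kappa,0)\,n\rfloor. \]
By Theorem~\ref{thm:conc}, with probability $1-o(1)$ round $h$ starts with a fraction $p_h+o(1)$ of all vertices available and takes $(p_h^2+o(1))n$ edges. So with probability at least $1/2$, every round $h$ takes at least $q_h$ edges. When this happens, keep a uniformly random set of $q_h$ edges from each round, and let $Q_i$ be their union.

By symmetry, $Q_i$ is then a uniform $q$-matching on the free vertices of $T_i$, where $q=\sum q_h \le d-\kappa n$. Let $E_i$ be the event that $Q_i$ is defined and lies in a member of $\G_i^*$. Corollary~\ref{cor:shadow} gives
\begin{equation}\label{eq:event}
 \Pr(E_i) \ge \tfrac14e^{-(1-\kappa/3)L}.
\end{equation}

To see that few of these events can occur together, we use the inequality
\begin{equation}\label{eq:numeric}
 p_0^4+p_1^4+p_2^4+p_3^4 \ge 1-p_0+2\cdot10^{-5}.
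\end{equation}
If $p_0 \ge 0.725$, it holds because $p_0^4>0.276$. Otherwise $0.7235 \le p_0 \le 0.725$, so $p_1 \ge 0.199$, $p_2 \ge 0.159$ and $p_3 \ge 0.133$. The left side is then at least $0.27400+0.00252$, while $1-p_0 \le 0.2765$.

Suppose $E_i$ occurs for $s$ pairwise far pieces. Apply Cauchy--Schwarz within each $z_h$, which has $n$ edges, and then (\ref{eq:numeric}). Summing over these pieces, we get
\[ sn+s^2(t+f) \ge \sum_{i,j}|Q_i \cap Q_j| \ge \sum_{h=0}^3\frac{(sq_h)^2}n \ge s^2n\Big(\sum_{h=0}^3p_h^4-3\kappa\Big) \ge s^2(t+10^{-5}n). \]
Thus $s \le 10^6$. Taking a maximal such set of pieces and using (\ref{eq:cluster}), we see that at most $10^6e^{\kappa L/6}$ of the events $E_i$ ever occur together. By (\ref{eq:event}), $\nu e^{-L}=O(e^{-\kappa L/6})$. Summing over $L$, the pieces in this range have $O(e^{-\kappa cn/6})N_d$ members in total, and they too may be discarded.

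\medskip\noindent\emph{Levels at most $cn$.} Now define far and near using $f := f(n)=O(n/\log n)$. Applying Lemma~\ref{lem:far} to all far pairs leaves subfamilies $\G_i^*$ of density at least $e^{-cn}/2$. Put $\zeta := \min(\epsilon,0.01)/4$. We claim that for small $c$, far pieces satisfy
\begin{equation}\label{eq:far}
 x(T_i,T_j) \le t+3\zeta n.
\end{equation}

Let $X$ be the set of vertices free for both. Let $\theta$ be an automorphism of the graph that fixes $X$ pointwise and maps the free vertices of $T_i$ onto those of $T_j$. For a uniform petal $B$ of $\M[T_i]$, let $\varphi(B)$ be the minimum of $|\theta B \setminus B'|$ over the petals $B'$ of $\G_j^*$. As $\varphi$ vanishes with probability at least $e^{-cn}/2$, Theorem~\ref{thm:conc} gives $\E\varphi \le \zeta n/2$. By the same theorem, except with probability $4e^{-c_0\zeta^2n/4}<e^{-cn}/2$, we have $\varphi(B) \le \zeta n$ and $B$ has at least $x(T_i,T_j)-\zeta n$ edges inside $X$. So some petal of $\G_i^*$ has both properties, and it shares at least $x(T_i,T_j)-2\zeta n$ edges with a petal of $\G_j^*$. This number is less than $t+f$, which proves (\ref{eq:far}).

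If $t \le (\gamma_0-\epsilon)n$, then (\ref{eq:x}) and (\ref{eq:gamma}) give $x(T_i,T_j) \ge t+2\epsilon n-O(1)$, so no two pieces are far. In general, no four pieces are pairwise far. Indeed, if $\gamma=t/n \le 0.27$, then $x(T_i,T_j) \ge t+0.01n$ for all pairs. If $\gamma>0.27$, then the pairwise overlaps of four sets of measure $\gamma$ have total measure at least $4\gamma-1>0.08$. Hence one of the six pairs has $y_1+y_2 \ge 0.026$ in (\ref{eq:x}), and for this pair
\[ x(T_i,T_j) \ge \frac{0.447\cdot0.473}{0.73}\,n-O(1) \ge t+0.01n. \]
Taking a maximal set of pairwise far pieces, we can therefore split the pieces into at most three groups, and into just one if $t \le (\gamma_0-\epsilon)n$, so that $|T_i \setminus T_j|<2f$ within each group.

Finally, apply Lemma~\ref{lem:decomp} with $\lambda=n/12$ to the petal of a uniform member of each $\G_i$. Discard the members whose core $S$ has $\lambda^{|S|}\pi(S)<e^{-cn}$; there are at most $4e^{-cn}N_d$ of them in total. Each remaining core $S$ belongs to a class of at least $\lambda^{-|S|}e^{-2cn}N_d$ members. By (\ref{eq:basic}), $N_{d-|S|} \le (e\lambda)^{-|S|}N_d$. So the class has density at least $e^{|S|-2cn}$ in $\M[T_i \cup S]$, and in particular $|S| \le 2cn$.

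For small $c$, Lemma~\ref{lem:near} applies to any two classes from the same group. Hence the matchings $T_i \cup S$ arising from one group form a $t$-intersecting family. Every member of $\F$ that we have not discarded contains one of these matchings, and the lemma follows.
\end{proof}

\end{document}
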